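\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,palatino,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\gk}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\Int}{\mathcal V^l_{\mathfrak g}\binom{\nu}{\lambda~\mu}}
\numberwithin{equation}{section}

\title{Energy bounds for intertwining operators of unitary affine vertex operator algebras via Sugawara's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

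\begin{document}\sloppy
\maketitle

\begin{abstract}
B.~Gui proved energy bounds for generating families of intertwining operators of the unitary affine vertex operator algebras of type $B$, $C$, and $G_2$. We give a short proof of his theorems, including the orders of the bounds. The main step is one estimate, valid for every simple Lie algebra, level, and charge: a primary field of conformal weight $\Delta$ satisfies $\|e^{-tL_0}\Y(u,1)e^{-tL_0}\|=O(t^{-\Delta})$. It is proved by applying Sugawara's formula to the top singular vector of a finite rank truncation.
\end{abstract}

\tableofcontents

\section*{Introduction}

Energy bounds are the estimates that turn the formal fields of a unitary vertex operator algebra (VOA) into operators on Hilbert spaces. They say that the modes of a field are dominated by a power of $L_0$, with constants growing polynomially in the mode number. For the currents of an affine VOA they follow quickly from the commutation relations or from Sugawara's formula \cite{BS90,TL04}. For intertwining operators they have required much more work. Once known for enough intertwining operators, they imply that the tensor category of the VOA is unitary \cite{Gui19b}.

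Such bounds were obtained by A.~Wassermann in type $A$ \cite{Was98}, by V.~Toledano Laredo in type $D$ \cite{TL04}, and by B.~Gui in types $B$, $C$, and $G_2$ \cite{Gui19a}. These works realize an intertwining operator as a compression of a field that is already under control. In \cite{Gui19a}, types $B$ and $C$ are reduced to type $D$, which rests on lattice VOAs. Type $G_2$ is treated through the embedding $\gk_2\oplus\mathfrak f_4\subset\mathfrak e_8$. The non-vanishing of the compressions is checked case by case.

The purpose of this paper is to give a simpler proof of the main theorems of \cite{Gui19a}, namely theorems 3.3, 4.2, and 5.7 there, and of their consequence, theorem 6.1. These are our theorems \ref{main} and \ref{unitary}. Most of the work is done by the following result, whose proof makes no distinction between Lie types or levels.

\begin{thmA}
Let $\gk$ be any complex simple Lie algebra, and let $\Y$ be an irreducible intertwining operator of the unitary affine VOA $V^l_\gk$. Let $\Delta$ be the lowest conformal weight of its charge space, and let $u$ be a vector of that weight. Then
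\[
\|e^{-tL_0}\Y(u,1)e^{-tL_0}\|\leq Ct^{-\Delta}\|u\|\qquad(0<t\leq1)
\]
for some constant $C$. The field $\Y(u,x)$ satisfies $\Delta$-th order energy bounds, and $\Y$ is energy-bounded.
\end{thmA}

This contains the bounds of \cite{Gui19a} for the spin representation of type $B$. It also contains those for type $G_2$, where it lowers the order from $1$ to $2/(l+4)$. The remaining bounds, of order $0$ for the vector representations of types $B$ and $C$, are read off from free fermions.

\subsubsection*{Extremal vectors}

Here is the idea behind theorem A. Let $T$ be the primary field at the point $1$. Damp it by $e^{-tL_0}$ on the source and by $e^{-sL_0}$ on the target, truncate the target to finite dimension, and let $\eta$ be a top singular vector in the target. As $s$ increases, the logarithm of the norm decreases at a rate no greater than the mean energy of $\eta$. Sugawara's formula expresses this energy through the norms of the vectors $X(k)\eta$, where the $X(k)$ are the modes of the currents.

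Now $Te^{-2tL_0}T^\dagger$ almost commutes with $X(k)$ when $kt$ is small. Inserting this into the eigenvalue equation for $\eta$ gives $\|X(k)\eta\|=O(kt/\sinh ks)$. The energy of $\eta$ is therefore $O(1+t^2/s^3)$, and the integral of this function over $t\leq s\leq1$ stays bounded as $t\to0$. It follows that the whole operator is controlled by a fixed finite number of its rows. These are estimated by the same device.

\subsubsection*{Related work}

After \cite{Gui19a}, Gui extended the compression method to all intertwining operators of type $ADE$, using $W$-algebras \cite{Gui20a}, and to a generating family of type $F_4$ \cite{Gui20b}. Carpi and Tomassini \cite{CT23} obtained energy bounds for extensions of VOAs by improving an initial exponential bound. The recent preprint \cite{OAI26} obtains energy bounds for intertwining operators, and unitarity of the tensor category, for all strongly rational unitary VOAs. Its route passes through Zhu's convergence theorem, the construction of the conformal net, and Huang's rigidity theorem. So energy-boundedness itself is not new in theorem A. Our contribution is the elementary proof and the explicit estimate, which we have not found in the literature.

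Norm estimates for annuli with an inserted field are also the source of energy bounds in \cite{OAI26} and \cite{HT26}, where they are derived using conformal nets or an integrability hypothesis. The fermionic argument of section \ref{fermions} is Wassermann's method \cite{Was98}, and its use in type $C$ was suggested in \cite{Gui19a} remark 4.3. The change of level in that section is the tensor product trick of \cite{Was98,TL04} and \cite{Gui19a} lemma 2.15. We use no previously known energy bound for intertwining operators.

\subsubsection*{Outline of this paper}

Chapter 1 sets up notation. Theorem A is proved in chapter 2. Chapter 3 specializes to types $B$, $C$, and $G_2$; besides theorem A it uses the classical multiplicity formulas of \cite{PRV67,FZ92} and the fermionic construction of affine Lie algebras. In chapter 4 we deduce unitarity from the criterion of \cite{Gui19b}, as is done in \cite{Gui19a}.

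\section{Background}

\subsection{Unitary affine VOAs}

Inner products are linear in the first variable. A \textbf{graded space} is an orthogonal sum $\E=\bigoplus_{n\geq0}\E(n)$ of finite-dimensional Hilbert spaces. We write $D$ for the operator equal to $n$ on $\E(n)$, and $P_N$ for the projection onto $\E_N=\bigoplus_{n\leq N}\E(n)$, with $P_N=0$ if $N<0$. Put $\widehat\E=\prod_n\E(n)$. A linear map $T:\E\to\widehat{\E'}$ is a matrix of \textbf{blocks} $T_{m,n}:\E(n)\to\E'(m)$, and $T^\dagger:\E'\to\widehat\E$ is the adjoint matrix. We let $\|T\|=\|T^\dagger\|\in[0,\infty]$ be the supremum of $|\bk{T\xi|\eta}|$ over unit vectors $\xi\in\E$, $\eta\in\E'$.

Let $\gk$ be a complex simple Lie algebra with highest root $\theta$ and dual Coxeter number $h^\vee$. Let $*$ be the antilinear involution equal to $-1$ on a compact real form, and $(\cdot|\cdot)$ the invariant inner product with $(\theta|\theta)=2$. Fix an orthonormal basis $\{X_i\}$ of $\gk$ with $X_i^*=X_i$. For each root $\alpha$, fix an $\mathfrak{sl}_2$-triple $E_\alpha$, $F_\alpha=E_\alpha^*$, $H_\alpha=[E_\alpha,F_\alpha]$. Then $\|E_\theta\|=\|F_\theta\|=1$, and $\omega(H_\theta)=(\omega|\theta)$ for any weight $\omega$. If $\lambda$ is dominant integral, $L_\gk(\lambda)$ is the unitary irreducible $\gk$-module with highest weight vector $v_\lambda$, and $L_\gk(\lambda)[\beta]$ is its weight $\beta$ subspace.

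Fix a level $l\in\mathbb Z_{\geq0}$ and put $\kappa=l+h^\vee$. A dominant integral weight $\lambda$ is \textbf{admissible} if $(\lambda|\theta)\leq l$. The irreducible modules of $V^l_\gk$ are the unitary highest weight modules $L_\gk(\lambda,l)$ of the affine Lie algebra $\gh$, with $\lambda$ admissible \cite{FZ92,Kac90}. Each is a graded space whose degree $0$ part is $L_\gk(\lambda)$. The operator $X(k)$, for $X\in\gk$ and $k\in\mathbb Z$, lowers degrees by $k$, and
\[
[X(j),Y(k)]=[X,Y](j+k)+jl(X|Y^*)\delta_{j,-k},\qquad X(k)^\dagger=X^*(-k).
\]
We have $L_0=D+\Delta_\lambda$, where $2\kappa\Delta_\lambda\geq0$ is the value of the Casimir operator $\sum_iX_i^2$ on $L_\gk(\lambda)$.

For a vector $\xi$ in such a module, put
\[
|\xi|_k=\Big(\sum_i\|X_i(k)\xi\|^2\Big)^{1/2}.
\]
\textbf{Sugawara's formula} says that $\kappa\bk{L_0\xi|\xi}=\frac12|\xi|_0^2+\sum_{k\geq1}|\xi|_k^2$. We will use the following consequences:
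\begin{gather}
\kappa\bk{D\xi|\xi}\leq\sum_{k\geq0}|\xi|_k^2,\label{sug1}\\
\|X(k)\xi\|\leq\|X\|\,|\xi|_k,\qquad|\xi|_k^2\leq2\kappa\bk{L_0\xi|\xi}\qquad(k\geq0).\label{sug2}
\end{gather}

\subsection{Intertwining operators and primary fields}

Fix admissible weights $\lambda,\mu,\nu$, and write
\[
U=L_\gk(\lambda),\qquad W=L_\gk(\mu,l),\qquad W'=L_\gk(\nu,l),\qquad\Delta=\Delta_\lambda.
\]
Let $\Int$ be the space of intertwining operators with charge space $L_\gk(\lambda,l)$, source $W$, and target $W'$. Its dimension is the fusion rule $N^\nu_{\lambda\mu}$. For $\Y$ in this space, write $\Y(w,x)=\sum_{\tau\in\mathbb R}\Y(w,\tau)x^{-\tau-1}$. If $w$ is homogeneous, we say that $\Y(w,x)$ satisfies \textbf{$r$-th order energy bounds} when there are $C,p\geq0$ with
\[
\|\Y(w,\tau)v\|\leq C(1+|\tau|)^p\|(1+L_0)^rv\|\qquad(\tau\in\mathbb R,\ v\in W).
\]
If every homogeneous $w$ admits such an $r$, then $\Y$ is \textbf{energy-bounded}.

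For $w$ of conformal weight $\Delta_w$, the mode $\Y(w,\tau)$ maps $W(n)$ to $W'(n+j)$, where $j=\Delta_w+\Delta_\mu-\Delta_\nu-\tau-1$, and it vanishes unless $j\in\mathbb Z$. So we may put $x=1$. We obtain a map $\Y(w):W\to\widehat{W'}$ whose blocks $\Y(w)_{n+j,n}$ are the restrictions of this mode. The Jacobi identity gives
\begin{gather}
X(k)\Y(u)-\Y(u)X(k)=\Y(Xu)\qquad(u\in U,\ k\in\mathbb Z),\label{comm}\\
\Y(X(-k)w)=\sum_{j\geq0}\binom{j+k-1}{j}\Big(X(-k-j)\Y(w)-(-1)^k\Y(w)X(j)\Big)\qquad(k\geq1).\label{desc}
\end{gather}

Let $K=U\otimes W$. The operators $D$, $L_0$, $X(k)$ act on $K$ through the factor $W$, so \eqref{sug1} holds on $K$ too. Let $\pi(X)$ denote the action of $X$ on the factor $U$. Then
\begin{align}
\sum_i\|\pi(X_i)\xi\|^2=c\|\xi\|^2,\qquad\text{where }c=2\kappa\Delta.\label{cas}
\end{align}

\begin{df}
A \textbf{primary field} is a linear map $T:K\to\widehat{W'}$ such that
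\begin{align}
X(k)T=T\big(X(k)+\pi(X)\big)\qquad(X\in\gk,\ k\in\mathbb Z).\label{prim}
\end{align}
\end{df}

By \eqref{comm}, each $\Y\in\Int$ gives a primary field $T(u\otimes v)=\Y(u)v$. We write $\Psi\Y=T_{0,0}$. The case $k=0$ of \eqref{prim} shows that $T_{0,0}$ belongs to
\[
\Hom_\gk(\lambda\otimes\mu,\nu):=\Hom_\gk\big(U\otimes L_\gk(\mu),L_\gk(\nu)\big).
\]
The next two lemmas are standard. We include their proofs.

\begin{lm}\label{unique}
A primary field $T$ is determined by $T_{0,0}$. The map $\Psi$ is injective.
\end{lm}

\begin{proof}
Suppose $T_{0,0}=0$. For $k>0$, \eqref{prim} gives $P_0T(u\otimes X(-k)v)=-P_0T(Xu\otimes v)$. So $P_0T=0$, by induction on the degree of $v$. The vectors of $W'$ orthogonal to the range of $T$ form a $\gh$-submodule containing $W'(0)$. Hence $T=0$. If $T$ comes from $\Y$, then $\Y=0$ by \eqref{desc}.
\end{proof}

\begin{lm}\label{blocks}
Suppose that $r\geq0$ and $\|\Y(u)_{m,n}\|=O((1+m+n)^r)$ for each $u\in U$. Then each $\Y(u,x)$ satisfies $r$-th order energy bounds, and $\Y$ is energy-bounded.
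\end{lm}

\begin{proof}
A mode sends distinct spaces $W(n)$ to orthogonal spaces $W'(n+j)$, and $1+2n+j\leq2(1+|j|)(1+n)$. So, for any homogeneous $w$, a bound $O((1+m+n)^r)$ on the blocks of $\Y(w)$ gives $r$-th order energy bounds for $\Y(w,x)$.

It remains to see that the blocks of every $\Y(w)$ grow polynomially. This property passes from $w$ to $X(-k)w$. Indeed, only the terms with $j\leq m+n$ contribute to the $(m,n)$ block of \eqref{desc}. The current modes in these terms have norm $O(\sqrt{1+m+n})$, by \eqref{sug2} and its adjoint. Since $U$ generates $L_\gk(\lambda,l)$ under the operators $X(-k)$, we are done.
\end{proof}

\section{Extremal vectors}

\subsection{A norm estimate}

Let $A\neq0$ be a linear map from a finite-dimensional Hilbert space to a Hilbert space, and let $\sigma=\|A\|$. A unit vector $\eta$ is \textbf{extremal} for $A$ if $A^*A\eta=\sigma^2\eta$. In that case $\zeta=A\eta/\sigma$ is a unit vector and $A^*\zeta=\sigma\eta$.

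\begin{lm}\label{flow}
Let $R$ be a linear map from a graded space $\E$ to a Hilbert space. Let $0<t\leq1$, and let $\varepsilon:[t,1]\to[0,\infty)$ be continuous. Suppose that each non-zero operator
\[
A_s=Re^{-sD}|_{\E_N}\qquad(N\geq0,\ t\leq s\leq1)
\]
has an extremal vector $\eta$ with $\bk{D\eta|\eta}\leq\varepsilon(s)$. Then, for any integer $n\geq2\varepsilon(1)$,
\[
\|Re^{-tD}\|\leq\sqrt2\,\exp\Big(\int_t^1\varepsilon(s)\,ds\Big)\,\|R|_{\E_n}\|.
\]
\end{lm}

\begin{proof}
Fix $N$ with $R|_{\E_N}\neq0$, and put $\sigma(s)=\|A_s\|$. Choose $\eta$ as in the hypothesis, and $\zeta$ as above. For $h>0$ we have $A_{s+h}^*=e^{-hD}A_s^*$. Jensen's inequality gives
\[
\sigma(s+h)\geq\|A_{s+h}^*\zeta\|=\sigma(s)\|e^{-hD}\eta\|\geq\sigma(s)e^{-h\varepsilon(s)}.
\]
Multiplying these inequalities over finer and finer partitions of $[t,1]$, we get $\sigma(t)\leq\sigma(1)\exp\int_t^1\varepsilon$.

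Now take $s=1$. Then $\|\eta-P_n\eta\|^2\leq\varepsilon(1)/(n+1)\leq\frac12$, so
\[
\sigma(1)/\sqrt2\leq\sigma(1)\|P_n\eta\|=\|P_nA_1^*\zeta\|\leq\|R|_{\E_n}\|.
\]
The resulting bound on $\sigma(t)$ does not depend on $N$.
\end{proof}

\subsection{Finitely many rows}

For the rest of this chapter, $T$ is a primary field. The adjoint of \eqref{prim} is
\begin{align}
T^\dagger X(k)=\big(X(k)+\pi(X)\big)T^\dagger\qquad(X\in\gk,\ k\in\mathbb Z).\label{adj}
\end{align}
We will also use the relation $X(k)e^{-sD}=e^{-ks}e^{-sD}X(k)$.

\begin{pp}\label{rows}
For each $n$ there is $C_n$ such that $\|P_nTe^{-tD}\|\leq C_nt^{-\Delta}$ for $0<t\leq1$.
\end{pp}

\begin{proof}
We apply lemma \ref{flow} to $P_nT:K\to W'_n$. Let $\xi$ be extremal for $A=P_nTe^{-sD}|_{K_N}$. Put $\sigma=\|A\|$ and $\zeta=A\xi/\sigma\in W'_n$, so that
\[
\sigma\xi=A^*\zeta=P_Ne^{-sD}T^\dagger\zeta.
\]
For $k\geq0$, apply $X(k)$ to both sides. Since $X(k)P_N=P_{N-k}X(k)$, relation \eqref{adj} gives
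\[
\sigma X(k)\xi=e^{-ks}P_{N-k}\big(A^*X(k)\zeta-\sigma\pi(X)\xi\big).
\]
Let $X$ run through the basis $\{X_i\}$. By \eqref{cas} and the triangle inequality,
\[
|\xi|_k\leq e^{-ks}\big(|\zeta|_k+\sqrt c\big).
\]
Here $|\zeta|_k=0$ if $k>n$, and $|\zeta|_k^2\leq2\kappa(n+\Delta_\nu)$ for all $k\geq0$ by \eqref{sug2}. So \eqref{sug1} gives a constant $b_n$, independent of $N$ and $s$, with
\[
\bk{D\xi|\xi}\leq b_n+\frac c\kappa\sum_{k\geq1}e^{-2ks}\leq b_n+\frac\Delta s.
\]
Now use lemma \ref{flow} with $\varepsilon(s)=b_n+\Delta/s$, noting that $\varepsilon(1)$ does not depend on $t$.
\end{proof}

\subsection{Main result}

Fix $0<t\leq1$ and put
\[
R=e^{-tD}T^\dagger.
\]
By proposition \ref{rows}, $R$ maps $W'$ into the Hilbert space completion of $K$, and
\begin{align}
\|R|_{W'_n}\|\leq C_nt^{-\Delta}.\label{Rn}
\end{align}

\begin{lm}\label{almost}
For $X=X^*\in\gk$, $k\geq0$, and $v,w\in W'$,
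\[
\bk{Rv|RX(-k)w}=e^{-2kt}\bk{RX(k)v|Rw}+(1-e^{-2kt})\bk{\pi(X)Rv|Rw}.
\]
\end{lm}

\begin{proof}
Relation \eqref{adj}, for $-k$ and for $k$, gives the following identities in $\widehat K$:
\begin{align*}
RX(-k)w&=e^{-kt}X(-k)Rw+\pi(X)Rw,\\
X(k)Rv&=e^{-kt}\big(RX(k)v-\pi(X)Rv\big).
\end{align*}
In particular $X(-k)Rw$ and $X(k)Rv$ have finite norm. Summing degree by degree, we get $\bk{Rv|X(-k)Rw}=\bk{X(k)Rv|Rw}$. Now pair the first identity with $Rv$ and substitute the second.
\end{proof}

\begin{pp}\label{key}
There is a constant $b$, depending only on $\gk,l,\lambda$, with the following property. If $t\leq s\leq1$ and $A=Re^{-sD}|_{W'_N}$ is non-zero, then $A$ has an extremal vector $\eta$ with
\[
\bk{D\eta|\eta}\leq b\,(1+t^2/s^3).
\]
\end{pp}

\begin{proof}
Put $\sigma=\|A\|$. By lemma \ref{almost} with $k=0$, the operator $A^*A$ commutes with $\gk$. So we may choose an extremal vector $\eta$ which is a highest weight vector for $\gk$. Call its weight $\omega$.

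\emph{Positive modes.} Let $k\geq1$, $X=X^*$, and $y=X(k)\eta$. Both $y$ and $X(-k)y$ lie in $W'_N$. We use the eigenvalue equation, and then lemma \ref{almost} with $v=e^{-sD}\eta$ and $w=e^{-sD}y$, for which $X(k)v=e^{-ks}w$:
\begin{align*}
\sigma^2\|y\|^2&=\bk{A\eta|AX(-k)y}=e^{-ks}\bk{Rv|RX(-k)w}\\
&=e^{-2k(s+t)}\|Ay\|^2+e^{-ks}(1-e^{-2kt})\bk{\pi(X)A\eta|Ay}\\
&\leq e^{-2ks}\sigma^2\|y\|^2+2kt\,e^{-ks}\,\|\pi(X)A\eta\|\,\sigma\|y\|.
\end{align*}
Hence $\sigma\|X(k)\eta\|\leq\frac{kt}{\sinh ks}\|\pi(X)A\eta\|$. Square this and sum over $X=X_i$. By \eqref{cas},
\begin{align}
|\eta|_k^2\leq c\Big(\frac{kt}{\sinh ks}\Big)^2.\label{modes}
\end{align}
Since $x/\sinh x$ decreases on $(0,\infty)$, it follows that
\begin{align}
\sum_{k\geq1}|\eta|_k^2\leq\frac{ct^2}{s^3}\int_0^\infty\Big(\frac x{\sinh x}\Big)^2dx.\label{sum}
\end{align}

\emph{Zero modes.} From $[F_\theta(1),E_\theta(-1)]=l-H_\theta(0)$ we obtain
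\[
0\leq\|E_\theta(-1)\eta\|^2=\|F_\theta(1)\eta\|^2+l-(\omega|\theta).
\]
By \eqref{sug2} and \eqref{modes}, $\|F_\theta(1)\eta\|^2\leq|\eta|_1^2\leq c$. Thus $(\omega|\theta)\leq l+c$, which leaves finitely many possibilities for the dominant integral weight $\omega$. The number $|\eta|_0^2$ is the value of the Casimir operator on $L_\gk(\omega)$, so it is bounded in terms of $\gk,l,\lambda$. Combining this with \eqref{sum} and \eqref{sug1} finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem A]
Let $T$ be the primary field of $\Y$. Apply lemma \ref{flow} to $R$ with $\varepsilon(s)=b(1+t^2/s^3)$. We have $\int_t^1\varepsilon\leq3b/2$ and $\varepsilon(1)\leq2b$. Fix an integer $n_0\geq4b$, independent of $t$. Then \eqref{Rn} gives
\[
\|e^{-tD}Te^{-tD}\|=\|Re^{-tD}\|\leq\sqrt2\,e^{3b/2}C_{n_0}\,t^{-\Delta}.
\]
Replacing $D$ by $L_0$ only multiplies the left hand side by $e^{-t(\Delta_\mu+\Delta_\nu)}\leq1$. This proves the first claim. Taking the $(m,n)$ block with $t=1/(1+m+n)$, we get
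\[
\|T_{m,n}\|=O\big((1+m+n)^\Delta\big).
\]
The other claims follow from lemma \ref{blocks}.
\end{proof}

\section{Types $B$, $C$, and $G_2$}

In this chapter $l\geq1$, and $n\geq2$ denotes the rank.

\subsection{Facts about the charges}

For $\gk=\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$, write weights in the usual coordinates $\mu=\sum_if_i\vartheta_i$. A weight is dominant integral when $f_1\geq\cdots\geq f_n\geq0$ and the $f_i$ are all integers or, in type $B$, all in $\frac12+\mathbb Z$. The number $(\mu|\theta)$ is $f_1+f_2$ in type $B$, and $f_1$ in type $C$. In type $B$, put $\varsigma=\frac12\sum_i\vartheta_i$.

For $\gk=\gk_2$, let $\vartheta_1$ and $\vartheta_2=\theta$ be the fundamental weights, and write $\mu=n_1\vartheta_1+n_2\vartheta_2$. We have $(\vartheta_1|\vartheta_1)=\frac23$ and $(\mu|\theta)=n_1+2n_2$. Both $\vartheta_1$ and $\vartheta_2-\vartheta_1$ are short roots.

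The charges considered in \cite{Gui19a} are the following.
\begin{center}
\begin{tabular}{llll}
&$\gk$&$\lambda$&weights of $U=L_\gk(\lambda)$\\\hline
(I)&$\mathfrak{so}_{2n+1}$&$\varsigma$&$\frac12(\pm\vartheta_1\pm\cdots\pm\vartheta_n)$\\
(II)&$\mathfrak{so}_{2n+1}$&$\vartheta_1$&$0,\pm\vartheta_1,\dots,\pm\vartheta_n$\\
(III)&$\mathfrak{sp}_{2n}$&$\vartheta_1$&$\pm\vartheta_1,\dots,\pm\vartheta_n$\\
(IV)&$\gk_2$&$\vartheta_1$&$0$ and the six short roots
\end{tabular}
\end{center}
In each case $U$ is self-dual, its weights have multiplicity one, and $(\lambda|\theta)=1$. In cases (II) and (IV), let $\alpha_*$ be the short simple root. If $\beta$ is a weight of $U$ and $\alpha$ is a simple root, then
\begin{align}
\beta(H_\alpha)\leq1,\quad\text{except that $\beta(H_\alpha)=2$ when $\beta=\alpha=\alpha_*$.}\label{small}
\end{align}
Call a pair $(\mu,\nu)$ \textbf{exceptional} if we are in case (II) or (IV), $\mu=\nu$, and $\mu(H_{\alpha_*})=0$. The last condition means $f_n=0$ in case (II), and $n_1=0$ in case (IV).

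\subsection{Fusion rules}

Define
\[
\Gamma:\Hom_\gk(\lambda\otimes\mu,\nu)\to U[\nu-\mu]^*,\qquad(\Gamma S)(u)=\bk{S(u\otimes v_\mu)|v_\nu}.
\]
This map is injective. Indeed, $U\otimes v_\mu$ generates $U\otimes L_\gk(\mu)$ under the lowering operators, whose ranges are orthogonal to $v_\nu$. So $\Gamma S=0$ implies that the image of $S$ is a submodule orthogonal to $v_\nu$, hence zero.

We quote two formulas, valid for any $\gk$ and any admissible $\lambda,\mu,\nu$. Put
\[
Z=\big\{u\in U[\nu-\mu]:E_\alpha^{\mu(H_\alpha)+1}u=0\text{ for all simple roots }\alpha\big\}.
\]
Then
\begin{align}
\dim\Hom_\gk(\lambda\otimes\mu,\nu)=\dim Z,\qquad N^\nu_{\lambda\mu}=\dim\big\{u\in Z:E_\theta^{l-(\nu|\theta)+1}u=0\big\}.\label{PRV}
\end{align}
The first is the theorem of Parthasarathy, Ranga Rao, and Varadarajan \cite{PRV67}. The second is the theorem of Frenkel and Zhu \cite{FZ92}, in the form proposed by Walton. See \cite{FF08} theorems 5.2 and 6.2.

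\begin{pp}\label{fusion}
In cases (I)--(IV), $N^\nu_{\lambda\mu}=\dim\Hom_\gk(\lambda\otimes\mu,\nu)$ for all admissible $\mu,\nu$. This number is $1$ if $\nu-\mu$ is a weight of $U$ and $(\mu,\nu)$ is not exceptional. Otherwise it is $0$.
\end{pp}

\begin{proof}
Let $0\neq u\in U[\nu-\mu]$. On $E_\theta^{l-(\nu|\theta)+1}u$, the operator $H_\theta$ acts by
\[
2l-(\mu|\theta)-(\nu|\theta)+2>1=(\lambda|\theta).
\]
So this vector is zero, and the two numbers in \eqref{PRV} agree.

On $E_\alpha^{\mu(H_\alpha)+1}u$, the operator $H_\alpha$ acts by $\mu(H_\alpha)+\nu(H_\alpha)+2$. By \eqref{small}, this vector is zero unless $\alpha=\alpha_*$ and $(\mu,\nu)$ is exceptional. In that case it equals $E_{\alpha_*}u$, which is non-zero by $\mathfrak{sl}_2$-theory, since $U[0]=\mathbb Cu$ and $U[\alpha_*]\neq0$.
\end{proof}

A self-dual module $L_\gk(\lambda,l)$ is \textbf{generating} if every irreducible module can be reached from it by a finite chain of non-zero irreducible intertwining operators with charge space $L_\gk(\lambda,l)$.

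\begin{pp}\label{gen}
In cases (I), (III), and (IV), $L_\gk(\lambda,l)$ is generating.
\end{pp}

\begin{proof}
By proposition \ref{fusion}, it suffices to join each admissible $\mu$ to $0$ through admissible weights, with steps that are non-zero weights of $U$. Let $\mu\neq0$. In cases (I) and (III), let $k$ be the largest index with $f_k>0$.

In case (I), subtract $\frac12(\vartheta_1+\cdots+\vartheta_k-\vartheta_{k+1}-\cdots-\vartheta_n)$. In case (III), subtract $\vartheta_k$. In case (IV), subtract $\vartheta_1$ if $n_1>0$, and $\vartheta_2-\vartheta_1$ otherwise. The result is dominant integral, and $(\mu|\theta)$ does not increase. The step lowers $f_1$, $\sum_if_i$, and $n_1+2n_2$ respectively, so the process ends at $0$.
\end{proof}

\subsection{Free fermions}\label{fermions}

We recall the fermionic construction \cite{Fre81,KP81}; see also \cite{TL04} chapter III. Let $M$ be a finite-dimensional unitary $\gk$-module with an anti-unitary involution $e\mapsto\overline e$ commuting with the compact real form. Define $a$ by $\mathrm{tr}_M(XY^*)=2a(X|Y)$. For $\epsilon\in\{0,\frac12\}$ there is a Fock space $\F$, graded by $\frac12\mathbb Z_{\geq0}$, with operators $\psi(e,r)$ for $e\in M$ and $r\in\epsilon+\mathbb Z$. They are linear in $e$, lower degrees by $r$, and satisfy
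\[
\psi(e,r)^\dagger=\psi(\overline e,-r),\qquad\psi(e,r)\psi(e',r')^\dagger+\psi(e',r')^\dagger\psi(e,r)=\bk{e|e'}\delta_{r,r'}.
\]
In particular $\|\psi(e,r)\|\leq\|e\|$. Normally ordered quadratic expressions in these operators make $\F$ a unitary $\gh$-module of level $a$, on which $X(k)$ lowers degrees by $k$ and
\begin{align}
[X(k),\psi(e,r)]=\psi(Xe,k+r).\label{psi}
\end{align}
If $\epsilon=\frac12$, then $\F(0)=\mathbb C\Omega$. If $\epsilon=0$, then $\F(0)$ is an irreducible module of the Clifford algebra generated by the $\psi(e,0)$, and $\gk$ acts on it by the spin representation.

\begin{pp}\label{bounded}
In cases (II) and (III), $\Y(u,x)$ satisfies $0$-th order energy bounds for all $\Y\in\Int$ and $u\in U$.
\end{pp}

\begin{proof}
We may assume $\Y\neq0$. By proposition \ref{fusion}, either $\nu-\mu=\pm\vartheta_k$ for some $k$, or we are in case (II) with $\mu=\nu$ and $f_n>0$. We leave the case $\nu-\mu=-\vartheta_k$ to the end.

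\emph{Step 1.} We choose a Fock space containing non-zero $\gh$-highest weight vectors $w$ and $w'=\psi(e,r)w$, with $e\in U\subset M$. Their weights will be called $\mu_0$ and $\nu_0$. Let $e_i\in U$ be a unit vector of weight $\vartheta_i$, and put $\varpi_k=\vartheta_1+\cdots+\vartheta_k$ and $\varpi_0=0$.

(1) Suppose $\nu-\mu=\vartheta_k$, with $k\geq2$ if the type is $B$. Take $M=U\oplus\overline U$ and $\epsilon=0$. Then $a=2$ in type $B$, and $a=1$ in type $C$. We have $\F(0)=\bigwedge U$, with the natural action of $\gk$ and with $\psi(u,0)=u\wedge\cdot\,$. Let $w=e_1\wedge\cdots\wedge e_{k-1}$ and $w'=\psi(e_k,0)w$. Then $(\mu_0,\nu_0)=(\varpi_{k-1},\varpi_k)$.

(2) Suppose $\nu-\mu=\vartheta_1$ in type $B$. Take $M=U$ and $\epsilon=\frac12$, so $a=1$. Let $w=\Omega$ and $w'=\psi(e_1,-\frac12)\Omega$. Then $(\mu_0,\nu_0)=(0,\vartheta_1)$.

(3) Suppose $\mu=\nu$ in type $B$. Take $M=U$ and $\epsilon=0$, so $a=1$ and $\F(0)=L_\gk(\varsigma)$. Let $e_0=\overline{e_0}$ be a unit vector of weight $0$. Let $w=v_\varsigma$ and $w'=\psi(e_0,0)w$, which is non-zero because $\psi(e_0,0)^2=\frac12$. Then $\mu_0=\nu_0=\varsigma$.

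In each case $w$ and $w'$ are highest weight vectors for $\gk$. They have degree less than $1$, so they are also killed by all $X(j)$ with $j\geq1$. Note that $a=(\nu_0|\theta)$ in each case.

\emph{Step 2.} The weight $\rho=\mu-\mu_0=\nu-\nu_0$ is dominant integral. In (3) this holds because $f_n>0$. In (1) and (2), each simple coroot kills at least one of $\varpi_{k-1},\varpi_k$, so its value on $\rho$ equals its value on $\mu$ or on $\nu$. Moreover, $0\leq(\rho|\theta)=(\nu|\theta)-a\leq l-a$.

We can therefore form the unitary level $l$ module $\F\otimes L_\gk(\rho,l-a)$. In it, $w\otimes v_\rho$ and $w'\otimes v_\rho$ are highest weight vectors of weights $\mu$ and $\nu$. They generate the images of isometric $\gh$-homomorphisms $I$ and $I'$, defined on $W$ and $W'$, which shift degrees by constants. Define $S:K\to\widehat{W'}$ by
\[
S(u\otimes v)=\sum_{r\in\epsilon+\mathbb Z}I'^\dagger\big(\psi(u,r)\otimes1\big)Iv.
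\]
Only one $r$ contributes to a given block. So the blocks of $S(u\otimes\cdot)$ have norm at most $\|u\|$. By \eqref{psi}, $S$ is a primary field, and $S\neq0$ because $\bk{\psi(e,r)w|w'}\neq0$. By lemma \ref{unique} and proposition \ref{fusion}, the primary field of $\Y$ is a multiple of $S$. Now apply lemma \ref{blocks} with order $0$.

Finally, suppose $\nu-\mu=-\vartheta_k$. Carry out step 1 for the pair $(\nu,\mu)$. Then $\bk{\psi(\overline e,-r)w'|w}\neq0$, and $\overline e$ lies in a submodule of $M$ isomorphic to $U$, since $U$ is self-dual. Step 2 applies to this copy of $U$, with $w$ and $w'$ interchanged.
\end{proof}

\subsection{Main result}

We can now collect theorems 3.3, 4.2, and 5.7 of \cite{Gui19a} in one statement.

\begin{thm}\label{main}
Let $(\gk,\lambda)$ be one of the pairs (I)--(IV), let $l\geq1$, and let $\mu,\nu$ be admissible at level $l$.

(a) The map $\Psi:\Int\to\Hom_\gk(\lambda\otimes\mu,\nu)$ is bijective.

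(b) If $(\mu,\nu)$ is exceptional, then $\Hom_\gk(\lambda\otimes\mu,\nu)=0$. Otherwise $\Gamma$ is bijective.\footnote{In \cite{Gui19a} theorem 3.3-(b), the condition $(\mu|\vartheta_n)>0$ should be read as applying only when $\mu=\nu$, as it does in the proof given there. In case (IV), our (b) describes the tensor graph of \cite{Gui19a} theorem 5.7.}

(c) The module $L_\gk(\varsigma,l)$ is generating in type $B$, and $L_\gk(\vartheta_1,l)$ is generating in types $C$ and $G_2$.

(d) Every $\Y\in\Int$ is energy-bounded.

(e) Let $\lambda=\vartheta_1$, $\Y\in\Int$, and $u\in L_\gk(\vartheta_1)$. In types $B$ and $C$, $\Y(u,x)$ satisfies $0$-th order energy bounds. In type $G_2$ it satisfies energy bounds of order $2/(l+4)$, and hence of order $1$.
\end{thm}

\begin{proof}
The maps $\Psi$ and $\Gamma$ are injective, so (a) and (b) follow from proposition \ref{fusion}. Part (c) is proposition \ref{gen}, and (d) is contained in theorem A. For types $B$ and $C$, (e) is proposition \ref{bounded}. For $\gk_2$ we have $h^\vee=4$, and the Casimir operator acts on $L_\gk(\vartheta_1)$ by $(\vartheta_1|3\vartheta_1+2\vartheta_2)=4$. Thus $\Delta=2/(l+4)$, and theorem A applies.
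\end{proof}

\section{Concluding remarks}

In \cite{Gui19b} section 6.2, a sesquilinear form $\Lambda$ is defined on the dual of each space of intertwining operators. For $V^l_\gk$, theorem 7.8 of that paper, under condition A of its section 5.3, gives the following criterion. Suppose that some set of irreducible modules generates the tensor category, and that all irreducible intertwining operators with charge space in this set are energy-bounded. Then $\Lambda$ is positive-definite and makes the modular tensor category unitary.

By theorem A, we may take the set of all irreducible modules. This gives \cite{Gui19a} theorem 6.1, with no restriction on the Lie type and without any use of chapter 3.

\begin{thm}\label{unitary}
For any complex simple Lie algebra $\gk$ and any $l\in\mathbb Z_{\geq0}$, the forms $\Lambda$ of $V^l_\gk$ are positive-definite, and they define a unitary structure on its modular tensor category.
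\end{thm}

The types not covered in \cite{Gui19a} have since been settled by other methods; see \cite{Gui20a,Gui20b,Ten24,OAI26}.

\begin{rem}
The power of $t$ in theorem A is optimal. For the creation operator of $L_\gk(\lambda,l)$ we have $\Y(u)\Omega=e^{L_{-1}}u$, where $\Omega$ is the vacuum vector. The relation $[L_1,L_{-1}]=2L_0$ then gives
\[
\|e^{-tD}\Y(u)\Omega\|=(1-e^{-2t})^{-\Delta}\|u\|.
\]
The resulting order $\Delta$ for the individual modes need not be optimal, as proposition \ref{bounded} shows.
\end{rem}

\end{document}
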